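\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ON}{\textsl{O'N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{O'Nan Moonshine and Eta Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F22, 11F37, 11F50}

\begin{document}

\begin{abstract}
Duncan, Mertens and Ono proved that the sporadic simple group of O'Nan has an infinite-dimensional graded virtual module whose McKay--Thompson series are distinguished modular forms of weight $3/2$. We give a short proof which can be checked by hand. The eighteen series are obtained from ten eta quotients, with one correction term at level $31$, and their congruences follow from the behavior of these products at the cusps. A theorem of Frobenius and the list of centralizer orders then produce the module.
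\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Moonshine assigns a modular object to each conjugacy class of a finite group, and asserts that these objects are the graded traces on a single module. The first example is the monstrous moonshine of Conway and Norton \cite{CN}, proved by Borcherds \cite{Bor} for the module of Frenkel--Lepowsky--Meurman \cite{FLM}. Six of the sporadic simple groups are not involved in the monster, and Conway and Norton asked whether they have a moonshine of their own.

Duncan, Mertens and Ono \cite{DMO} found one for the group $\ON$ of O'Nan \cite{ONan}, whose order is $2^9\cdot3^4\cdot5\cdot7^3\cdot11\cdot19\cdot31$. Its graded dimension is the weight $3/2$ modular form
\[
-q^{-4}+2+26752q^3+143376q^4+8288256q^7+\cdots,
\]
and its graded traces carry information about class numbers and Selmer groups of elliptic curves (see \cite{Pariah,Dun} for expositions). In this note we give an elementary proof that this module exists.

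\subsection{Moonshine and Congruences}

To produce a virtual module with prescribed traces, one must show that certain class functions have integral inner products with the irreducible characters. This is a matter of congruences between the proposed series. The strategy goes back to Thompson and to Atkin--Fong--Smith \cite{Smith}, and it was used by Gannon \cite{Gannon} for $M_{24}$ and by Griffin--Mertens \cite{GM} for the Thompson group.

The proof in \cite{DMO}, which is the only one known to us, follows this strategy. The series are built from conditionally convergent Rademacher sums and cusp forms. They are a priori mock modular, and their shadows are removed using the Serre--Stark theorem and the Bruinier--Funke pairing. Their integrality and twenty-four congruences are then verified by computer, with Sturm bounds as large as $225$. A matrix computation with the character table finishes the argument.

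Our starting point is that a Jacobi form of index $1$ can be made from any modular form on $\Gamma_0(4M)$ by multiplying it by a fixed quotient of theta functions. Taking the trace lowers the level. If the modular form is an eta quotient, then the terms of the trace are explicit products, and the powers of primes in front of them account for the congruences.

\subsection{Main Results}

We prove Theorem 1.1 of \cite{DMO}, together with the condition at the cusps which distinguishes its series. We write $o(g)$ for the order of $g$.

\begin{theorem}[Duncan--Mertens--Ono]\label{main}
The group $\ON$ has a graded virtual module $W=\bigoplus W_m$ of infinite dimension, indexed by the positive integers $m\equiv0,3\pmod 4$, such that for every $g\in\ON$ the series
\[
F_{[g]}(\tau)=-q^{-4}+2+\sum_m\tr(g|W_m)q^m
\]
is a weakly holomorphic modular form of weight $3/2$ in Kohnen's plus space for $\Gamma_0(4o(g))$. Its character is trivial if $o(g)\ne16$, and is the quadratic character with kernel $\Gamma_0(128)$ if $o(g)=16$. Moreover, the corresponding Jacobi form of weight $2$ and index $1$ vanishes at every cusp of $\Gamma_0(o(g))$ other than $\infty$.
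\end{theorem}

\begin{remark}
The last condition determines $F_{[g]}$ up to a cusp form. In \cite{DMO} this ambiguity is removed by prescribing the coefficients of $q^3$, $q^4$ and $q^7$. Our series have the prescribed coefficients (see Section \ref{secEx}), so $W$ is the module of \cite{DMO}.
\end{remark}

\begin{remark}
A supplement to the theorem, \cite[Theorem 4.1]{DMO}, shows by explicit estimates and a further computer check that negative multiplicities occur only for $m\in\{7,8,12,16\}$. We do not rederive this list. In Section \ref{secPos} we give a brief proof that they occur for only finitely many $m$.
\end{remark}

\subsection{Methods}

Section \ref{secJac} collects facts about Jacobi forms and eta quotients. The Jacobi form formulation of O'Nan moonshine appears in a remark in \cite{DMO}, and it is the setting of Cheng--Duncan--Mertens \cite{CDM}. In Section \ref{secForms} we construct the series and prove their congruences. For three of these we adapt a device of Serre \cite[\S3.2]{Serre73}, which is to multiply by a form that is $p$-adically small at one cusp before taking the trace. In Section \ref{secProof} we deduce Theorem \ref{main}, and in Section \ref{secEx} we list the first coefficients.

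The proof of Theorem \ref{main} uses no result of \cite{DMO} and no character values of $\ON$. Its numerical input consists of the orders of some eta quotients at the cusps, their expansions through $q^4$, and the centralizer orders in Appendix \ref{app}.

\section{Jacobi Forms and Eta Quotients}\label{secJac}

Let $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $P(q):=\prod_{n\ge1}(1-q^n)$. Put $\eta(\tau):=q^{1/24}P(q)$ and $\eta_\delta:=\eta(\delta\tau)$. Let $S:=\mat0{-1}10$ and $T:=\mat1101$, and let $\overline\Z$ be the ring of algebraic integers.

\subsection{Jacobi Forms}

Our reference is \cite{EZ}. For $r=0,1$ let
\[
\theta_r(\tau,z):=\sum_{n\equiv r\ (\mathrm{mod}\ 2)}q^{n^2/4}e(nz).
\]
We have $\theta(\tau):=\theta_0(\tau,0)=\eta_2^5/(\eta_1^2\eta_4^2)$ and $\theta_1(\tau,0)=2\eta_4^2/\eta_2$, as well as
\begin{equation}\label{theta}
\theta_r(\tau+1,z)=i^r\theta_r(\tau,z),\qquad
\theta_r\!\left(-\tfrac1\tau,\tfrac z\tau\right)=\sqrt{\tfrac{\tau}{2i}}\,e\!\left(\tfrac{z^2}{\tau}\right)\left(\theta_0+(-1)^r\theta_1\right)(\tau,z).
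\end{equation}
Thus $\gamma=\mat abcd\in\SL_2(\Z)$ acts in even weight $k$ on functions $\varphi=h_0(\tau)\theta_0+h_1(\tau)\theta_1$ by
\[
(\varphi|\gamma)(\tau,z):=(c\tau+d)^{-k}e\!\left(\tfrac{-cz^2}{c\tau+d}\right)\varphi\!\left(\gamma\tau,\tfrac z{c\tau+d}\right).
\]
We call $h_0,h_1$ the \emph{components} of $\varphi$. A \emph{Jacobi form of weight $k$ and level $N$} is such a function which is fixed by $\Gamma_0(N)$, and whose components are holomorphic on the upper half-plane and meromorphic at the cusps. It \emph{vanishes} at the cusp $\gamma\infty$ if both components of $\varphi|\gamma$ tend to $0$ as $\operatorname{Im}\tau\to\infty$. Its \emph{series} is
\[
h_0(4\tau)+h_1(4\tau)=\sum_{m\equiv0,3\ (\mathrm{mod}\ 4)}a(m)q^m.
\]
If $N\mid L$ and $\varphi$ has level $L$, then $\Tr^L_N\varphi:=\sum_{\gamma\in\Gamma_0(L)\backslash\Gamma_0(N)}\varphi|\gamma$ has level $N$. If $\varphi$ vanishes at all cusps $a/c$ (in lowest terms) with $N\nmid c$, then so does its trace, because $\Gamma_0(N)$ preserves this set.

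\begin{lemma}\label{lemZ}
The function $Z:=\theta_0(\tau,z)/\theta(\tau)$ is a Jacobi form of weight $0$ and level $4$. For $\gamma=\mat abcd$ we have $Z|\gamma=\Theta(\tau,z)/\Theta(\tau,0)$, where $\Theta$ is $\theta_0$, $\theta_1$ or $\theta_0+i^{cd}\theta_1$, according as $c\equiv0\pmod4$, $c\equiv2\pmod 4$ or $c$ is odd.
\end{lemma}

\begin{proof}
By \eqref{theta}, $S$ and $T$ permute the six functions $\Theta(\tau,z)/\Theta(\tau,0)$ in the same way as they permute the six points $(c:d)$ of $\mathbb P^1(\Z/4\Z)$.
\end{proof}

\begin{lemma}\label{lemPlus}
The series $F$ of a Jacobi form $\varphi$ of weight $2$ and level $N$ is a weakly holomorphic modular form of weight $3/2$ in the plus space for $\Gamma_0(4N)$. If instead $\varphi$ transforms with a character $\rho$ which is trivial on $T$, then $F$ has the character $\mat abcd\mapsto\rho\mat a{4b}{c/4}d$.
\end{lemma}

\begin{proof}
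By Lemma \ref{lemZ}, the matrices with $4\mid b$ fix $Z|S$ and $Z|ST^2$. These are linearly independent as functions of $z$, and the coefficient of $Z|S$ in $\varphi$ is $\frac12F(\tau/4)\theta(\tau/4)$. Hence $F\theta$ has weight $2$ on $\Gamma_0(4N)$, with the stated character.
\end{proof}

For a Jacobi form $\varphi$ of weight $k$ and level $N$, the functions
\begin{equation}\label{taylor}
f_0:=\sum_{n,r}a(4n-r^2)q^n,\qquad f_2:=\sum_{n,r}(kr^2-2n)\,a(4n-r^2)q^n
\end{equation}
are weakly holomorphic modular forms of weights $k$ and $k+2$ on $\Gamma_0(N)$, and they vanish at every cusp where $\varphi$ does \cite[\S3]{EZ}. We will also use the weight $-2$, level $1$ form $\varphi_{-2,1}$ of \cite[\S9]{EZ}. Its components are $-\theta_1(\tau,0)/\eta_1^6$ and $\theta_0(\tau,0)/\eta_1^6$, so its series is $q^{-1}-2+8q^3-12q^4+39q^7+\cdots$.

\begin{lemma}\label{lemSmall}
Let $\varphi$ be a Jacobi form with series $\sum a(m)q^m$.
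\begin{enumerate}
\item If $\varphi$ is a cusp form of weight $2$ and level $N\le4$, then $\varphi=0$.
\item If $\varphi$ is a cusp form of weight $14$ and level $1$, then every $a(m)$ is an integer multiple of $a(3)$.
\item Suppose that $\varphi$ has weight $4$ and level $5$, vanishes at the cusp $0$, and has $a(m)=0$ for $m<-1$. Then every $a(m)$ is a $\Z[\frac12]$-linear combination of $a(-1),a(0),a(3),a(4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the earlier $a(m)$, the coefficients of $q^n$ in \eqref{taylor} determine $a(4n-1)$ and $a(4n)$ through an integral linear system of determinant $\pm2k$. This gives (1), since $\Gamma_0(N)$ has no cusp forms of weight $2$ or $4$ for $N\le4$. The space in (2) is spanned by $E_4\eta_1^{24}\varphi_{-2,1}$, by \cite[Theorem 3.5]{EZ}.

In (3), the forms $f_0$ and $f_2$ are holomorphic and vanish at $0$. The spaces of such forms of weights $4$ and $6$ are two-dimensional. The first has the basis $\eta_1^{10}/\eta_5^2=1+\cdots$, $\eta_1^4\eta_5^4=q+\cdots$, and the second has this basis multiplied by $(5E_2(5\tau)-E_2(\tau))/4\in1+q\Z[[q]]$. So all coefficients of $f_0$ and $f_2$ are integral combinations of their first two, and the claim follows.
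\end{proof}

\subsection{Eta Quotients}

Let $A=\prod_{\delta\mid L}\eta_\delta^{r_\delta}$ have integral weight $k=\frac12\sum r_\delta$. Given $\gamma\in\SL_2(\Z)$ with lower left entry $c$, put $s_\delta:=\gcd(c,\delta)$ and write
\begin{equation}\label{factor}
\mat\delta001\gamma=\gamma_\delta\mat{s_\delta}{b_\delta}0{\delta/s_\delta},\qquad\gamma_\delta\in\SL_2(\Z),\quad0\le b_\delta<\delta/s_\delta.
\end{equation}
The transformation law of $\eta$ shows that, for some root of unity $\eps$,
\begin{equation}\label{eta}
A|\gamma=\eps\,\kappa(c)\prod_\delta\eta\!\left(\frac{s_\delta\tau+b_\delta}{\delta/s_\delta}\right)^{r_\delta}\in\kappa(c)\,q^{v(c)}\,\overline\Z[[q^{1/L}]],
\end{equation}
where
\[
\kappa(c):=\prod_\delta\left(\frac{s_\delta}\delta\right)^{r_\delta/2},\qquad v(c):=\frac1{24}\sum_\delta\frac{r_\delta s_\delta^2}{\delta}.
\]
These numbers depend only on $\gcd(c,L)$. If $v(L)$ and $Lv(1)$ are integers, then $A$ is modular on $\Gamma_0(L)$, with character $\left(\frac{(-1)^k\prod\delta^{r_\delta}}{\bullet}\right)$; see \cite[Theorem 1.64]{Ono}.

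\section{The McKay--Thompson Series}\label{secForms}

The set of element orders in $\ON$ is
\[
\calN=\{1,2,3,4,5,6,7,8,10,11,12,14,15,16,19,20,28,31\}.
\]
This section is devoted to the following result.

\begin{theorem}\label{thmForms}
For each $N\in\calN$ there is a Jacobi form $\varphi_N$ of weight $2$ and level $N$, with the character $\mat abcd\mapsto(-1)^{c/16}$ if $N=16$, for which the following hold.
\begin{enumerate}
\item The form $\varphi_N$ vanishes at all cusps of $\Gamma_0(N)$ other than $\infty$.
\item Its series $F_N=\sum a_N(m)q^m$ lies in $-q^{-4}+2+q^3\Z[[q]]$.
\item If $p$ is an odd prime and $Np\in\calN$, then $F_{Np}\equiv F_N\pmod p$. Furthermore,
\[
F_3\equiv F_1\pmod{3^4},\qquad F_7\equiv F_1\pmod{7^3},
\]
and $F_{3N}\equiv F_N\pmod 9$ for $N=2,4,5$.
\item We have
\begin{gather*}
F_1\equiv F_2\pmod{2^9},\qquad F_2\equiv F_4\pmod{2^7},\\
F_8\equiv F_4\pmod{2^4},\qquad F_{16}\equiv F_4\pmod{2^3}.
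\end{gather*}
For $M=3,5,7$ we have $F_M\equiv F_{2M}\pmod4$ and $F_{2M}\equiv F_{4M}\pmod2$. Finally, $F_3-F_6\equiv2(F_6-F_{12})\pmod8$.
\end{enumerate}
\end{theorem}

\subsection{Construction}

For $N\in\calN$ let $L:=\operatorname{lcm}(4,N)$, and let $A_L$ be the weight $2$ eta quotient in Table \ref{tblEta}.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|r|l|l|}
\hline
$L$&$A_L$&$v(c)$ for $c\mid L$\\
\hline\hline
$4$&$2^{20}\,4^{-16}$&$(\frac14,1,-1)$\\
$8$&$2^4\,4^8\,8^{-8}$&$(\frac18,\frac12,1,-1)$\\
$16$&$2^4\,8^4\,16^{-4}$&$(\frac3{32},\frac38,\frac12,1,-1)$\\
$12$&$2^2\,4^2\,6^6\,12^{-6}$&$(\frac1{12},\frac13,\frac13)\ (\frac14,1,-1)$\\
$20$&$2^5\,4^{-1}\,10^3\,20^{-3}$&$(\frac1{10},\frac25,\frac15)\ (\frac14,1,-1)$\\
$28$&$2^6\,4^{-2}\,14^2\,28^{-2}$&$(\frac3{28},\frac37,\frac17)\ (\frac14,1,-1)$\\
\hline
$44$&$1^2\,2^4\,4^{-2}\,11^{-6}\,22^8\,44^{-2}$&$(\frac3{22},\frac4{11},\frac1{11})\ (-1,4,1)$\\
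$60$&$1^2\,2^4\,3^{-1}\,4^{-2}\,10^{-1}\,12^1\,15^{-1}\,20^1\,30^3\,60^{-2}$&$(\frac2{15},\frac13,\frac2{15})\ (\frac1{20},\frac25,\frac25)\ (\frac1{12},\frac13,\frac13)\ (0,2,-1)$\\
$76$&$1^{-1}\,2^7\,4^{-2}\,19^{-5}\,38^7\,76^{-2}$&$(\frac3{38},\frac9{19},\frac4{19})\ (-\frac32,6,1)$\\
$124$&$1^{-1}\,2^6\,4^{-1}\,31^{-1}\,62^2\,124^{-1}$&$(\frac9{124},\frac{13}{31},\frac9{31})\ (-\frac14,3,-1)$\\
\hline
\end{tabular}
\medskip
\caption{The symbol $\prod\delta^{r_\delta}$ stands for $\prod\eta_\delta^{r_\delta}$. There is one bracket $(v(d),v(2d),v(4d),\dots)$ for each odd $d\mid L$, in increasing order of $d$.}
\label{tblEta}
\end{table}

In each row the number $\prod\delta^{r_\delta}$ is a square, and $A_L$ is invariant under $\Gamma_0(L)$ for $L\ne16$. The form $A_{16}$ is invariant under $\Gamma_0(32)$, and $\mat10{16}1=ST^{-16}S^{-1}$ multiplies it by $e(-16v(1))=-1$. For $N\ne31$ we define
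\begin{equation}\label{def}
\varphi_N:=\eps_0\Tr^L_N(A_LZ).
\end{equation}
Here $\eps_0=-1$, except that for $N=11,19$ the sign $\eps_0$ will be chosen below. There is no trace to take when $4\mid N$.

For $N=31$ we use the classical weight $1$ form
\[
\xi:=\tfrac12\sum_{x,y\in\Z}\left(q^{x^2+xy+8y^2}-q^{2x^2+xy+4y^2}\right)=q-q^2+O(q^4).
\]
It has level $31$ and character $\left(\frac{-31}\bullet\right)$, and satisfies $\xi(-1/\tau)=-i\tau\,31^{-1/2}\xi(\tau/31)$. Hence $B:=\xi\eta_1^7/\eta_{31}=1-8q+21q^2+\cdots$ has weight $4$ on $\Gamma_0(31)$, and
\begin{equation}\label{BS}
B|S=\xi(\tau/31)\,\eta(\tau)^7/\eta(\tau/31)\in q^{10/31}\Z[[q^{1/31}]].
\end{equation}
We define
\[
\varphi_{31}:=-\Tr^{124}_{31}(A_{124}Z)-B\varphi_{-2,1}.
\]

\begin{proof}[Proof of Theorem \ref{thmForms} (1)]
By Lemma \ref{lemZ}, the form $A_LZ$ vanishes at a cusp $a/c$ provided that $v(c)>0$, and that $v(c)>\frac14$ in case $c\equiv2\pmod4$. Table \ref{tblEta} shows that this holds whenever $N\nmid c$. The form $B\varphi_{-2,1}$ vanishes at $0$ by \eqref{BS}, as $\frac{10}{31}>\frac14$.
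\end{proof}

In each row of Table \ref{tblEta} we also have $\sum_{p\mid\delta}r_\delta=0$ for every odd prime $p$. So every $\kappa(c)$ is a power of $\sqrt2$. By \eqref{eta}, \eqref{BS} and Lemma \ref{lemZ}, it follows that
\begin{equation}\label{Rint}
\text{the components of every $\varphi_N|\gamma$ have coefficients in $R:=\overline\Z[\tfrac12]$.}
\end{equation}

\subsection{Fourier Expansions}

Let $L=4M$ with $M$ odd, and write $A=A_L$. Put $\alpha:=\mat10{2M}1$, and let $\beta\in\SL_2(\Z)$ have bottom row $(M,4)$. Then $1,\alpha$ represent $\Gamma_0(4M)\backslash\Gamma_0(2M)$. Together with $\beta T^j$ for $0\le j\le3$, they represent $\Gamma_0(4M)\backslash\Gamma_0(M)$.

We attach two more products to $A=q^{v(L)}\prod P(q^\delta)^{r_\delta}$, with $d$ running over the divisors of $M$.
\begin{itemize}
\item We obtain $A'$ by replacing each $P(q^{4d})$ with $P(-q^d)$, and $q^{v(L)}$ with $q^{v(2M)}$.
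\item We obtain the eta quotient $A''$ by interchanging each $r_d$ with $r_{4d}$.
\end{itemize}
For $\gamma=\alpha$ in \eqref{factor}, we have $b_\delta=0$ unless $4\mid\delta$. In that case $b_\delta=1$, as the matrix on the left has an odd entry. For $\gamma=\beta$ the second column on the left is divisible by $\delta/s_\delta$, so all $b_\delta$ are $0$. Therefore \eqref{eta} gives
\[
A|\alpha=\eps_1\kappa(2M)A'(\tau),\qquad A|\beta=\eps_2\kappa(M)A''(\tau/4)
\]
for roots of unity $\eps_1,\eps_2$. Since $A$ has real coefficients, conjugating the coefficients of $A|\mat abcd$ yields $A|\mat a{-b}{-c}d$. This change of signs preserves the cosets $\Gamma_0(4M)\alpha$ and $\Gamma_0(4M)\beta$. Hence $\eps_1,\eps_2\in\{\pm1\}$.

Now consider the series
\[
U_0:=A/\theta,\qquad U_1:=A'\eta_2/\eta_4^2,\qquad U_2:=A''/\theta,
\]
all of which have integer coefficients, and put $\lambda:=\kappa(2M)/2$ and $\mu:=4\kappa(M)$. By Lemma \ref{lemZ},
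\[
AZ=U_0\theta_0,\qquad(AZ)|\alpha=\eps_1\lambda U_1\theta_1,\qquad(AZ)|\beta=\tfrac14\eps_2\mu\,U_2(\tau/4)(\theta_0+\theta_1).
\]
Let $U_2^+$ be the part of $U_2$ with exponents $\equiv0,3\pmod4$. Summing over the cosets, we find that the series of $AZ$, $\Tr^{4M}_{2M}(AZ)$ and $\Tr^{4M}_M(AZ)$ are the sums of the first one, two and three terms of
\begin{equation}\label{three}
U_0(4\tau)+\eps_1\lambda U_1(4\tau)+\eps_2\mu U_2^+(\tau).
\end{equation}
Table \ref{tblExp} gives the ingredients. It is obtained by multiplying out the first few factors of each product.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|c|c|l|l|l|}
\hline
$M$&$\lambda$&$\mu$&$U_0(4\tau)$&$U_1(4\tau)$&$U_2^+(\tau)$\\
\hline\hline
$1$&$2^7$&$2^8$&$q^{-4}-2-16q^4$&$q^3-16q^7$&$104q^3+560q^4+32384q^7$\\
$3$&$2$&$4$&$q^{-4}-2+2q^4$&$q^3+2q^7$&$5q^3+2q^4+2q^7$\\
$5$&$2$&$4$&$q^{-4}-2-q^4$&$q^3-q^7$&$-q^3-q^7$\\
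$7$&$2$&$4$&$q^{-4}-2-2q^4$&$q^3-2q^7$&$-q^3+2q^7$\\
\hline
$11$&$2$&$1$&$q^4$&$0$&$q^{-4}-2-q^4+2q^7$\\
$15$&$1$&$2$&$q^{-4}-4+3q^4$&$q^7$&$1-q^3-2q^4+q^7$\\
$19$&$2$&$\frac12$&$q^4$&$0$&$-2q^{-4}+4+2q^4$\\
$31$&$1$&$1$&$q^{-4}-1-2q^4$&$0$&$q^{-1}-1-q^3+3q^4-q^7$\\
\hline
\end{tabular}
\medskip
\caption{The terms of \eqref{three}, up to $O(q^8)$.}
\label{tblExp}
\end{table}

\begin{proof}[Proof of Theorem \ref{thmForms} (2)]
For $N=8,16$ we have $F_N=-(A_N/\theta)(4\tau)$ and $A_N=q^{-1}+O(q)$, so the claim is clear. In the other cases integrality follows from \eqref{three}, unless $M=19$. For that case note that $\theta\equiv1$ and $P(q^2)\equiv P(q)^2$ modulo $2$. Hence
\[
U_2\equiv q^{-6}P(q^8)/P(q^{152})\pmod2,
\]
and so $U_2^+$ has even coefficients, as required.

For $M\le7$ the expansion $-q^{-4}+2+O(q^3)$ is visible in Table \ref{tblExp}. The same is true for $M=11,19$, for a unique choice of $\eps_0$, which we now make. For $M=15,31$ we need $\eps_2$. If $f_0$ is attached to $\Tr^{4M}_M(AZ)$ by \eqref{taylor}, then the differential $f_0\,d\tau$ on $X_0(M)$ has no pole except at $\infty$. Its residue therefore vanishes, that is,
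\[
a(0)+2a(-1)+2a(-4)=0.
\]
This forces $\eps_2=1$ for $M=15$, and $\eps_2=-1$ for $M=31$. The series of $B\varphi_{-2,1}$ is $q^{-1}-2+4q^4-4q^7+\cdots$, and we obtain
\begin{equation}\label{F15}
F_{15}=-q^{-4}+2+2q^3+q^4+\cdots,\qquad F_{31}=-q^{-4}+2-q^3+q^4+\cdots.\qedhere
\end{equation}
\end{proof}

For $M=1$ the signs are found directly. Here $A''=\eta_2^{20}/\eta_1^{16}$ and $A'=-A''(\tau-\frac12)=\eta_1^{16}\eta_4^{16}/\eta_2^{28}$. Since $\alpha=ST^{-2}S^{-1}$, the formula $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ gives $A|S=-2^6A''(\tau/4)$ and then $A|\alpha=-2^8A'$. Thus $\eps_1=\eps_2=-1$, and
\begin{equation}\label{F1}
a_2(3)=128,\qquad a_1(3)=26752.
\end{equation}

\subsection{Congruences at Odd Primes}

\begin{proof}[Proof of Theorem \ref{thmForms} (3)]
Let $p$ be an odd prime with $Np\in\calN$. Then $p\nmid N$, and either $N\le4$ or $(N,p)=(5,3)$. Put $\gamma:=\mat10N1$. The matrices $1$ and $\gamma T^j$ for $0\le j<p$ represent $\Gamma_0(Np)\backslash\Gamma_0(N)$. So a Jacobi form $\psi$ of level $Np$ satisfies
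\begin{equation}\label{trace}
\Tr^{Np}_N\psi=\psi+p\,[\psi|\gamma],
\end{equation}
where the bracket retains the terms with integral powers of $q$.

\smallskip
\emph{Congruences modulo $p$.} Suppose that $N\le4$. By parts (1) and (2), the difference $\Tr^{Np}_N\varphi_{Np}-\varphi_N$ is a cusp form, so it is zero by Lemma \ref{lemSmall} (1). Now \eqref{Rint} and \eqref{trace} give $F_{Np}\equiv F_N\pmod p$, because $pR\cap\Z=p\Z$.

These congruences determine the signs in \eqref{three} for $M=3,5,7$. Indeed, comparing $a_{2M}(3)$ and $a_M(3)$ with \eqref{F1} modulo $M$ shows that $\eps_1=\eps_2=-1$ for $M=3,7$, and $\eps_1=\eps_2=1$ for $M=5$. In particular,
\begin{equation}\label{small}
a_3(3)=22,\qquad a_7(3)=-2,\qquad a_5(3)=2,\qquad a_5(4)=1.
\end{equation}

\smallskip
\emph{The cases $p=3$, $N=2,4$.} Both $A_{12}/A_4$ and $A_{12}'/A_4'$ have the form $(w(q^3)/w(q)^3)^6$, with $w=P(q^2)/P(q^4)$ and $w=P(q^2)/P(-q)$ respectively. As $w(q^3)\equiv w(q)^3\pmod3$, both are congruent to $1$ modulo $9$. Since also $2^7\equiv2\pmod9$, formula \eqref{three} gives $F_{12}\equiv F_4$ and $F_6\equiv F_2$ modulo $9$.

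\smallskip
\emph{The three remaining cases.} We use the following eta quotients $E\in1+q\Z[[q]]$, which are holomorphic modular forms on $\Gamma_0(Np)$. The modulus to be reached is $p^r$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
(N,p)&p^r&E&\text{weight}&\kappa(N)&v(N)\\
\hline
(1,3)&3^4&\eta_1^{36}/\eta_3^{12}&12&3^6&4/3\\
(1,7)&7^3&\eta_1^{28}/\eta_7^4&12&7^2&8/7\\
(5,3)&3^2&\eta_1^3\eta_5^3/(\eta_3\eta_{15})&2&3&2/3
\end{array}
\]
Let $D:=\varphi_{Np}-\varphi_N$ and $\Psi:=\Tr^{Np}_N(ED)$. In each row $p^r$ divides $p\kappa(N)$. So \eqref{eta}, \eqref{Rint} and \eqref{trace} give
\begin{equation}\label{serre}
\Psi\equiv ED\pmod{p^rR}.
\end{equation}
The form $ED$ vanishes at $\infty$, and the components of $(ED)|\gamma$ are $O(q^{v(N)-1})$. Hence $\Psi$ is a cusp form of weight $14$ if $N=1$. If $N=5$, then $\Psi$ satisfies the hypotheses of Lemma \ref{lemSmall} (3).

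By \eqref{F15}, \eqref{F1} and \eqref{small} we have
\[
a_1(3)-a_3(3)=330\cdot3^4,\qquad a_1(3)-a_7(3)=78\cdot7^3,\qquad F_{15}-F_5=O(q^7).
\]
So \eqref{serre} shows that the initial coefficients of $\Psi$ named in Lemma \ref{lemSmall} (2) and (3) lie in $p^rR$. By that lemma, all its coefficients do. Using \eqref{serre} again and dividing by $E$, we conclude that $F_{Np}\equiv F_N\pmod{p^r}$.
\end{proof}

\subsection{Congruences at the Prime $2$}

\begin{proof}[Proof of Theorem \ref{thmForms} (4)]
Put $u(\tau):=\eta_4^3/(\eta_2^2\eta_8)$, so that $u\equiv1\pmod2$. Then
\[
A_8/A_4=u(\tau)^8\equiv1\pmod{16},\qquad A_{16}/A_8=u(2\tau)^4\equiv1\pmod8.
\]
This proves the claims about $F_8$ and $F_{16}$. For $M=1,3,5,7$, formula \eqref{three} says that
\begin{equation}\label{diff}
F_{2M}-F_{4M}=\pm\lambda U_1(4\tau),\qquad F_M-F_{2M}=\pm\mu U_2^+(\tau).
\end{equation}
In view of the values of $\lambda$ and $\mu$, it remains to show that $U_2^+\equiv0\pmod2$ for $M=1$, and that $U_2^+(\tau)\equiv U_1(4\tau)\pmod2$ for $M=3$.

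We work modulo $2$, where Jacobi's formula for $\eta^3$ gives $qP(q)^{24}\equiv\sum q^{x^2}$. Here and below $x,y$ run over the positive odd integers. For $M=1$ we have $U_2\equiv qP(q)^{24}$, whose exponents are $1$ modulo $8$. Thus $U_2^+\equiv0$.

For $M=3$ we have
\[
U_1(4\tau)\equiv q^3P(q^3)^{24}\equiv\sum q^{3x^2},\qquad U_2\equiv qP(q)^6P(q^3)^6\equiv\sum q^{(x^2+3y^2)/4}.
\]
The exponents in the last sum are odd. An ideal of odd norm in $\Z[e(1/3)]$ has exactly four generators outside $\Z[\sqrt{-3}]$, and these generators are the numbers of the form $(\pm x\pm y\sqrt{-3})/2$. So for odd $n$ the coefficient of $q^n$ in that sum is the number of ideals of norm $n$. Pairing each ideal with its conjugate, we see that this number is odd exactly when $n$ is a square or three times a square. Hence $U_2^+\equiv\sum q^{3x^2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secProof}

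\subsection{Integrality of Multiplicities}

We use the following theorem of Frobenius \cite[\S11.2]{Serre77}: if $\chi$ is a character of a finite group $G$ and $n$ divides $\#G$, then $\sum_{g^n=1}\chi(g)$ is an integer divisible by $n$. Let $\Z_{(p)}$ denote the ring of $p$-integral rational numbers.

\begin{proposition}\label{propGroup}
Suppose that integers $f_N$, for $N\in\calN$, satisfy the congruences listed for the $F_N$ in Theorem \ref{thmForms} (3) and (4). Then $g\mapsto f_{o(g)}$ is a virtual character of $G=\ON$.
\end{proposition}

\begin{proof}
Fix a character $\chi$ of $G$, and let
\[
\sigma_N:=\frac1{\#G}\sum_{o(g)=N}\chi(g)=\sum_{[g]:\ o(g)=N}\frac{\chi(g)}{\#C(g)},
\]
where $C(g)$ is the centralizer of $g$. These numbers are Galois invariant, hence rational. We must show that $\sum f_N\sigma_N\in\Z_{(p)}$ for every prime $p$.

Let $p^a$ be the exact power of $p$ dividing $\#G$. Frobenius' theorem for $n=Np^a$, together with induction on $N$, gives
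\begin{equation}\label{frob}
\sigma_N+\sigma_{Np}+\sigma_{Np^2}+\cdots\in\Z_{(p)}\qquad\text{for }N\in\calN\text{ with }p\nmid N.
\end{equation}
We treat the sum $\Sigma_N:=\sum_jf_{Np^j}\sigma_{Np^j}$ separately for each such $N$. If $Np\notin\calN$, then $\Sigma_N\in\Z_{(p)}$ by \eqref{frob}. So assume that $Np\in\calN$.

If $p$ is odd, then $\Sigma_N\equiv(f_N-f_{Np})\sigma_N$ modulo $\Z_{(p)}$. By Table \ref{tblCent}, the modulus in Theorem \ref{thmForms} (3) is precisely the largest power of $p$ dividing the order of the centralizer of an element of order $N$. Hence $\Sigma_N\in\Z_{(p)}$.

Let $p=2$, so that $N\in\{1,3,5,7\}$. By \eqref{frob} we have, modulo $\Z_{(2)}$,
\begin{align*}
\Sigma_1&\equiv(f_1-f_2)\sigma_1+(f_2-f_4)(\sigma_1+\sigma_2)+(f_8-f_4)\sigma_8+(f_{16}-f_4)\sigma_{16},\\
\Sigma_N&\equiv(f_N-f_{2N})\sigma_N+(f_{4N}-f_{2N})\sigma_{4N}\qquad(N=3,5,7).
\end{align*}
Table \ref{tblCent} shows at once that $2^9\sigma_1$, $4\sigma_5$ and $4\sigma_7$ lie in $\Z_{(2)}$. Three observations handle the other terms.

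First, the number of involutions in $G$ is $3^2\cdot7^2\cdot11\cdot19\cdot31\equiv-1\pmod4$. As $G$ is perfect, an involution $t$ has determinant $1$ in every representation, and so $\chi(t)\equiv\chi(1)\pmod4$. Therefore $2^7(\sigma_1+\sigma_2)\in\Z_{(2)}$.

Second, the values of $\chi$ at two elements whose odd parts are conjugate are congruent modulo any prime above $2$. For each $n\in\{8,16,20,28\}$ there is an even number of classes of order $n$, with equal centralizer orders and conjugate odd parts. (For $n=28$, note that only one class of order $7$ has a centralizer of even order.) So the sum of $\chi$ over representatives of these classes is an even integer. Hence $2^4\sigma_8$, $2^3\sigma_{16}$, $2\sigma_{20}$ and $2\sigma_{28}$ lie in $\Z_{(2)}$. By the hypotheses, this settles $N=1,5,7$.

Third, the same congruence for $\chi$ shows that $8\sigma_3$ and $4\sigma_{12}$ are elements of $\Z_{(2)}$ with the same parity. By hypothesis, $(f_3-f_6)/4$ and $(f_{12}-f_6)/2$ are integers with the same parity. Thus $\Sigma_3\in\Z_{(2)}$.
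\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $F_{[g]}:=F_{o(g)}$. By Theorem \ref{thmForms} and Proposition \ref{propGroup}, for each positive $m\equiv0,3\pmod4$ there is a virtual module $W_m$ with $\tr(g|W_m)=a_{o(g)}(m)$. The modular properties follow from Lemma \ref{lemPlus} and Theorem \ref{thmForms} (1).

Finally, the form $f_0$ attached to $\varphi_1$ by \eqref{taylor} has weight $2$ and level $1$, and begins with $-q^{-1}$. It is therefore $q\,dj/dq$, where $j$ is the modular invariant. Its coefficients $\sum_ra_1(4n-r^2)$ are unbounded, so $\dim W_m=a_1(m)$ is non-zero for infinitely many $m$.
\end{proof}

\subsection{Positivity of Multiplicities}\label{secPos}

The following complement is not needed for Theorem \ref{main}. It rests on the familiar principle that the identity element dominates (cf.\ \cite{Gannon,GM}).

\begin{proposition}
For all sufficiently large $m\equiv0,3\pmod4$, every irreducible representation of $\ON$ has positive multiplicity in $W_m$.
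\end{proposition}

\begin{proof}
For a weight $2$ form with components $h_0,h_1$, put $\|\varphi\|:=y^{3/4}(|h_0|^2+|h_1|^2)^{1/2}$, where $y=\operatorname{Im}\tau$. By \eqref{theta} we have $\|\varphi\|(\gamma\tau)=\|\varphi|\gamma\|(\tau)$. For small $y$, write $\tau=\gamma\tau'$ with $\tau'$ in the standard fundamental domain. The lower left entry $c$ of $\gamma$ is non-zero, and $\operatorname{Im}\tau'\le1/(c^2y)$. If $N\nmid c$, then $\|\varphi_N\|(\tau)=O(1)$ by Theorem \ref{thmForms} (1). If $N\mid c$, then $\|\varphi_N\|(\tau)=O(y^{-3/4}e^{2\pi/(N^2y)})$. Cauchy's estimate at $y=2/(N\sqrt m)$ gives
\[
a_N(m)=O\big(m^{3/4}e^{2\pi\sqrt m/N}\big).
\]
On the other hand, for $M=1$ we have
\[
U_2=q\,\Delta(q)^2\Delta(q^2)\prod_{n\ge1}(1+q^n)^{12},\qquad\text{where }\Delta(q):=\frac{P(q^2)^2}{P(q)}=\sum_{n\ge0}q^{n(n+1)/2}.
\]
Let $Q(n)$ count the partitions of $n$ into distinct parts. It is non-decreasing, and classically $\log Q(n)\sim\pi\sqrt{n/3}$. By \eqref{diff}, in which the sign is $+$ for $M=1$, we get
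\[
a_1(m)-a_2(m)\ge Q\left(\lfloor(m-1)/12\rfloor\right)^{12}=e^{(2\pi+o(1))\sqrt m}.
\]
So the multiplicity of an irreducible character $\chi$ in $W_m$ is asymptotic to $\chi(1)a_1(m)/\#\ON$, which is positive.
\end{proof}

\section{Examples}\label{secEx}

Three signs in \eqref{three} were not needed above, and the congruences determine them. For $M=11,19$ we have $1+\eps_0=a_M(4)\equiv143376\equiv2\pmod M$, so $\eps_0=1$. For $M=15$ we have $-2-\eps_1=a_{15}(7)\equiv a_3(7)=12\pmod5$, so $\eps_1=1$. From Table \ref{tblExp}, and the expansions of $A_8$ and $A_{16}$, we then obtain Table \ref{tblCoef}.

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.2pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||*{18}{r}|}
\hline
$N$&$1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$&$10$&$11$&$12$&$14$&$15$&$16$&$19$&$20$&$28$&$31$\\
\hline
$a_N(3)$&$26752$&$128$&$22$&$0$&$2$&$2$&$-2$&$0$&$-2$&$0$&$0$&$2$&$2$&$0$&$0$&$0$&$0$&$-1$\\
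$a_N(4)$&$143376$&$16$&$6$&$16$&$1$&$-2$&$2$&$0$&$1$&$2$&$-2$&$2$&$1$&$0$&$2$&$1$&$2$&$1$\\
$a_N(7)$&$8288256$&$-2048$&$12$&$0$&$6$&$4$&$4$&$0$&$2$&$-2$&$0$&$-4$&$-3$&$0$&$0$&$0$&$0$&$3$\\
\hline
\end{tabular}
\medskip
\caption{The first coefficients of the $F_N$.}
\label{tblCoef}
\end{table}

The first row is the irreducible character of degree $26752$. The second is the sum of irreducible characters of degrees $1$, $58311$ and $85064$. The third is the virtual character tabulated for $m=7$ in \cite[Appendix B]{DMO}. These are the normalizations imposed in \cite[Theorem 3.1]{DMO}, so the uniqueness assertion there identifies our series with the original ones.

\appendix
\section{Centralizer Orders in $\ON$}\label{app}

Table \ref{tblCent} is taken from \cite{Atlas}. It has one entry for each of the thirty conjugacy classes.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l||r|l||r|l|}
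\hline
$o(g)$&$\#C(g)$&$o(g)$&$\#C(g)$&$o(g)$&$\#C(g)$\\
\hline\hline
$1$&$2^9\cdot3^4\cdot5\cdot7^3\cdot11\cdot19\cdot31$&$7$&$2^2\cdot7^3,\ \ 7^2$&$15$&$45,\ 45$\\
$2$&$2^9\cdot3^2\cdot5\cdot7$&$8$&$32,\ 32$&$16$&$16,\ 16,\ 16,\ 16$\\
$3$&$2^3\cdot3^4\cdot5$&$10$&$20$&$19$&$19,\ 19,\ 19$\\
$4$&$2^8\cdot3^2\cdot5\cdot7,\ \ 2^8$&$11$&$11$&$20$&$20,\ 20$\\
$5$&$2^2\cdot3^2\cdot5$&$12$&$36$&$28$&$28,\ 28$\\
$6$&$2^3\cdot3^2$&$14$&$28$&$31$&$31,\ 31$\\
\hline
\end{tabular}
\medskip
\caption{Centralizer orders.}
\label{tblCent}
\end{table}

\end{document}
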